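\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\title{Theta functions of level three faithfully embed\\ every tropical abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety over an algebraically closed nonarchimedean
field, and let $L$ be an ample line bundle on $A$. The canonical skeleton of
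$A$ is a tropical abelian variety, of dimension $n$ say. Kawaguchi and Yamaki
proved an analogue of the Lefschetz embedding theorem: the sections of
$L^{\otimes d}$ tropicalize the skeleton faithfully once $d$ exceeds a bound
that is factorial in $n$. We prove that the classical bound $d\ge3$ suffices
in every dimension. The tropical theta functions of level $d$ then generate
the semifield of tropical rational functions on the skeleton, by an explicit
formula. We also decide the case $d=2$, obtaining a tropical form of
Ohbuchi's theorem: $L^{\otimes2}$ tropicalizes the skeleton faithfully if and
only if the polarized skeleton has no principally polarized factor. In
particular the bound $3$ is optimal for every $n\ge1$. The argument for $d=2$
applies to products of different line bundles, and shows that any product of
three ample line bundles gives a faithful tropicalization.
\end{abstract}

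\noindent\textbf{Keywords:} tropical abelian variety; tropical theta
function; faithful tropicalization; canonical skeleton; Voronoi cell;
semifield.\\
\textbf{MSC 2020:} 14T20; 14K25; 14G22; 52C07.

\section{Introduction}\label{sec:intro}

Let $k$ be an algebraically closed field, complete for a nontrivial
nonarchimedean absolute value, and let $A$ be an abelian variety over $k$.
The Berkovich space $A^{\mathrm{an}}$ retracts onto its \emph{canonical
skeleton} $\Sigma$, a real torus with an integral structure; we assume that
$n=\dim\Sigma\ge1$. A line bundle \emph{tropicalizes $\Sigma$ faithfully} if
it has nonzero sections $s_0,\dots,s_K$ for which the functions
$\log|s_i/s_0|$ embed $\Sigma$ in $\R^K$ and preserve its integral structure.
Faithful tropicalizations of skeleta exist in great generality \cite{GRW},
but the general theory does not say which linear systems provide them.

By the theorem of Lefschetz, $L^{\otimes d}$ is very ample for every ample
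$L$ and every $d\ge3$. Kawaguchi and Yamaki \cite{KY} took up the
corresponding problem for the skeleton: for which $d$ does $L^{\otimes d}$
tropicalize $\Sigma$ faithfully? We answer it for all $d\ge2$.

\begin{theorem}[= Corollaries~\ref{cor:skeleton} and~\ref{cor:bundles}]
Let $L$ be an ample line bundle on $A$. For every $d\ge3$, the bundle
$L^{\otimes d}$ tropicalizes $\Sigma$ faithfully. The bundle $L^{\otimes2}$
does so if and only if $\Sigma$, with the polarization induced by $L$, has no
principally polarized factor of positive dimension.
\end{theorem}

The closest earlier work is \cite{KY}, which builds on the tropical theta
functions of Mikhalkin and Zharkov \cite{MZ} and on their comparison with
nonarchimedean theta functions in \cite{FRSS}. Kawaguchi and Yamaki lift
tropical theta functions to sections, and so reduce the problem to two
properties of the tropical theta map, injectivity and unimodularity. They
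obtain the first for $d\ge3$ by adapting the classical argument. For the
second they use Voronoi cells, and in dimension $n\ge3$ they require
$d\ge2(n-1)!$. We use their lifting theorem and remove the dependence on
$n$; in fact unimodularity holds for all $d\ge2$. For level two, the same
authors \cite{KYKummer} treated principally polarized surfaces, where the
theta map factors through the Kummer quotient. Our criterion for $d=2$ is the
counterpart of a theorem of Ohbuchi \cite{Ohbuchi} on complex abelian
varieties.

The proof for $d\ge3$ is elementary. Differences of tropical theta functions
are differences of squared distances to torsion points of a flat torus. These
distances identify a $d$-torsion point $p$ nearest to a given point $x$. If
$V$ is the Voronoi cell of the period lattice, the inclusion
$\frac1dV+\frac2dV\subseteq V$ shows that the distances from $x$ to the
neighbours of $p$ can all be measured in one Euclidean chart. Their
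differences then give integral affine coordinates for $x$. The charts are
combined into a generating formula by taking a minimum with penalties, a
device due to Kubo \cite{Kubo} in the setting of tropical invariants. This
is carried out in Section~\ref{sec:three}.

For $d=2$ the inclusion fails, and Section~\ref{sec:sums} uses a different
argument, valid for the sum of any two polarizations. Two points with the same
image force a mixed second difference of the squared distance function to
vanish identically. We deduce that the facet vectors of $V$ lie in two
hyperplanes, and then that the lattice splits. As a consequence, any product
of three ample line bundles tropicalizes $\Sigma$ faithfully, in parallel
with the very ampleness theorem of Bauer and Szemberg \cite{BS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tropical abelian varieties and faithful embeddings}

Let $M$ be a free abelian group of rank $n\ge1$, viewed as a group of linear
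forms on $E=\Hom(M,\R)$. Let $\Lambda\subset E$ be a lattice and
$X=E/\Lambda$. Piecewise affine functions are understood to be continuous,
with finitely many polyhedral pieces on each bounded set. A \emph{tropical
rational function on $X$} is a $\Lambda$-periodic piecewise affine function
on $E$ with slopes in $M$. These functions form a semifield under $\max$ and
$+$.

A \emph{tropical rational expression} on $E$, or on $\R^K$, is a function
built by finitely many applications of $\max$, $+$ and $-$ from affine
functions with slopes in $M$, or in $\Z^K$. By \cite{Ovch}, a piecewise
affine function on a convex polytope is a maximum of minima of its affine
pieces. A tropical rational function on $X$ therefore agrees with a tropical
rational expression on any given polytope in $E$.

Let $\Phi:X\to\R^K$ have tropical rational coordinates. We call $\Phi$
\emph{unimodular} if, on every nonempty open subset of $E$ on which $\Phi$ is
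affine, the slopes of its coordinates generate $M$. Thus on each maximal cell,
and hence on each of its faces, $\Phi$ maps the lattice of integral tangent
vectors isomorphically onto a saturated sublattice of $\Z^K$. We call $\Phi$
\emph{faithful} if it is injective and unimodular. Its coordinates
\emph{generate the semifield} if every tropical rational function on $X$ has
the form $g\circ\Phi$ for a tropical rational expression $g$.

\subsection{Theta functions and Voronoi cells}

A \emph{polarization} is a positive definite symmetric bilinear form $Q$ on
$E$ with $Q(\lambda,\cdot)\in M$ for all $\lambda\in\Lambda$. A torus $X$
that admits one is a \emph{tropical abelian variety}. When $Q$ is fixed we
write $\ip xy=Q(x,y)$ and $|x|^2=Q(x,x)$, and we put
\[
\Gamma=\{\gamma\in E:\ip\gamma\cdot\in M\},\qquad
\rho(x)=\min_{\lambda\in\Lambda}|x-\lambda|^2,\qquad
V=\{x\in E:\rho(x)=|x|^2\}.
\]
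The lattice $\Gamma$ contains $\Lambda$, and $Q$ is \emph{principal} if
$\Gamma=\Lambda$. The \emph{Voronoi cell} $V$ is a convex polytope with
$V=-V$, and its translates by $\Lambda$ tile $E$.

A \emph{theta function} for $Q$ is a convex piecewise affine function
$\vartheta$ on $E$, with slopes in $M$, such that $\vartheta(x)-\frac12|x|^2$
is $\Lambda$-periodic. The \emph{basic} theta functions are
\begin{equation}\label{eq:theta}
\theta_a(x)=\max_{p\in a+\Lambda}\bigl(\ip px-\tfrac12|p|^2\bigr)
=\tfrac12\bigl(|x|^2-\rho(x-a)\bigr),\qquad a\in\Gamma/\Lambda,
\end{equation}
and the \emph{theta map} is
$\Phi_Q=(\theta_a-\theta_0)_a:X\to\R^{\Gamma/\Lambda}$. Theta functions of
\emph{level $d$} are those for $dQ$. The conventions of \cite{KY,KYKummer}
use minima and an additional linear form; they reduce to ours by a change of
sign and a translation of $X$.

\subsection{Canonical skeleta}

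Raynaud uniformization identifies $\Sigma$ with a torus $X=E/\Lambda$, where
$M$ is the character group of the toric part of $A$. An ample line bundle $L$
determines a polarization $Q_L$, and $Q_{L\otimes L'}=Q_L+Q_{L'}$
\cite{BL,FRSS}. The only further nonarchimedean input we need is the
following.

\begin{proposition}[\cite{FRSS}, {\cite[Sections 7--10]{KY}}]\label{prop:lift}
Let $L$ be ample. After a translation of $X$ depending on $L$, one can attach
to each nonzero $s\in H^0(A,L)$ a theta function $\vartheta_s$ for $Q_L$ so
that:
\begin{itemize}
\item[\textup{(i)}] $\log|s/s'|=\vartheta_s-\vartheta_{s'}$ on $\Sigma$ for
all nonzero sections $s,s'$;
\item[\textup{(ii)}] each basic theta function for $Q_L$ equals some
$\vartheta_s$ up to an additive constant.
\end{itemize}
\end{proposition}

Here $\vartheta_s$ records the largest term in the Fourier expansion of $s$,
and for (ii) one takes a section whose expansion is supported on a single
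class in $\Gamma/\Lambda$. In particular, if $\Phi_{Q_L}$ is faithful, then
$L$ tropicalizes $\Sigma$ faithfully.

\section{The embedding theorem}\label{sec:three}

Fix a polarization $Q$, with $\Gamma$, $\rho$ and $V$ as above, and an
integer $d\ge3$. In this section $\Phi=\Phi_{dQ}$, and $\theta_a$ denotes a
basic theta function of level $d$:
\begin{equation}\label{eq:leveld}
\theta_a(x)=\tfrac d2\bigl(|x|^2-\rho(x-a)\bigr),
\qquad a\in\tfrac1d\Gamma/\Lambda .
\end{equation}
We write $w=(w_a)$ for the coordinates on the target $\R^K$ of $\Phi$. Choose
a set $\mathcal P$ of representatives of $\frac1d\Lambda/\Lambda$, and put
$C_p=p+\frac1dV$ for $p\in\mathcal P$. These are Voronoi cells of the lattice
$\frac1d\Lambda$, so their images cover $X$.

\subsection{Three lemmas}

A nonzero vector $\lambda\in\Lambda$ is \emph{relevant} if
\begin{equation}\label{eq:relevant}
\ip\kappa{\lambda-\kappa}<0\qquad\text{for all }
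\kappa\in\Lambda\setminus\{0,\lambda\}.
\end{equation}
Since $|\kappa-\lambda/2|^2-|\lambda/2|^2=-\ip\kappa{\lambda-\kappa}$, this
says that the lattice points nearest to $\lambda/2$ are exactly $0$ and
$\lambda$. Relevant vectors therefore lie in $2V$, and they form a finite set
stable under negation. They are Voronoi's facet vectors of $V$. The first
lemma is classical.

\begin{lemma}[short generators]\label{lem:short}
Every $\nu\in\Lambda$ is a sum of relevant vectors whose squared lengths add
up to at most $|\nu|^2$. The finite set $S=\Gamma\cap2V$ generates $\Gamma$.
\end{lemma}

\begin{proof}
If $\nu\ne0$ is not relevant, then $\nu=\kappa+\kappa'$ with
$\kappa,\kappa'\in\Lambda$ nonzero and $\ip\kappa{\kappa'}\ge0$. Hence
$|\kappa|^2+|\kappa'|^2\le|\nu|^2$, and the first claim follows by induction
on the length. The set $S$ contains the relevant vectors, which generate
$\Lambda$. It also contains $\Gamma\cap V$, which meets every class of
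$\Gamma/\Lambda$.
\end{proof}

\begin{lemma}[charts]\label{lem:chart}
For $p\in\mathcal P$, $x\in C_p$ and $\gamma\in S$,
\begin{equation}\label{eq:chart}
\theta_{p+\gamma/d}(x)-\theta_p(x)=\ip\gamma{x-p}-\frac{|\gamma|^2}{2d}.
\end{equation}
Consequently there is an affine map $T_p:\R^K\to E$ such that
$T_p(\Phi(x))=x$ for $x\in C_p$, and $m\circ T_p$ has integer slopes for
every $m\in M$.
\end{lemma}

\begin{proof}
As $V$ is convex and symmetric, both $x-p$ and $x-p-\gamma/d$ lie in
$\frac1dV+\frac2dV=\frac3dV\subseteq V$. By \eqref{eq:leveld}, the left side
of \eqref{eq:chart} is therefore
$\frac d2\bigl(|x-p|^2-|x-p-\gamma/d|^2\bigr)$, which equals the right side.

Let $e_1,\dots,e_n$ be a basis of $\Gamma$. By Lemma~\ref{lem:short} we can
write $e_i=\sum_{\gamma\in S}c_{i\gamma}\gamma$ with integers $c_{i\gamma}$.
Define $T_p(w)$ by
\[
\ip{e_i}{T_p(w)-p}=\sum_{\gamma\in S}c_{i\gamma}
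\Bigl(w_{p+\gamma/d}-w_p+\frac{|\gamma|^2}{2d}\Bigr),\qquad i=1,\dots,n.
\]
The first property of $T_p$ follows from \eqref{eq:chart}. The second holds
because the forms $\ip{e_i}\cdot$ are a basis of $M$.
\end{proof}

Let $\ell$ be the least length of a nonzero vector of $\Lambda$, and let
$\mu=\max_{x\in V}|x|$.

\begin{lemma}[penalties]\label{lem:penalty}
For $p\in\mathcal P$ put $P_p(w)=\max_{q\in\mathcal P}w_q-w_p$. Then
$P_p\circ\Phi$ vanishes on $C_p+\Lambda$, and
\[
P_p(\Phi(x))\ge\frac{\ell^2}{2\mu}\,\dist(x,C_p+\Lambda)
\qquad\text{for all }x\in E.
\]
\end{lemma}

\begin{proof}
Both sides are periodic, so we may assume that $u=x-p$ lies in $V$. By
\eqref{eq:leveld},
\[
P_p(\Phi(x))=\frac d2\Bigl(|u|^2-\min_{\lambda\in\Lambda}|u-\lambda/d|^2\Bigr)
=\max_{\lambda\in\Lambda}\Bigl(\ip u\lambda-\frac{|\lambda|^2}{2d}\Bigr).
\]
This is zero if $u\in\frac1dV$. Otherwise $u=tu_0$ with $t>1$ and $u_0$ on
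the boundary of $\frac1dV$. Then $\ip{u_0}\lambda=|\lambda|^2/(2d)$ for some
nonzero $\lambda\in\Lambda$, so the maximum is at least $(t-1)\ell^2/(2d)$.
On the other hand $\dist(x,C_p)\le(t-1)|u_0|\le(t-1)\mu/d$.
\end{proof}

\subsection{The theorem}

\begin{theorem}\label{th:three}
For every polarization $Q$ and every $d\ge3$, the map $\Phi=\Phi_{dQ}$ is
faithful and its coordinates generate the semifield. More precisely, let $f$
be a tropical rational function on $X$, and for each $p\in\mathcal P$ let
$f_p$ be a tropical rational expression on $E$ that agrees with $f$ on $C_p$.
Then
\begin{equation}\label{eq:formula}
f=\Bigl(\min_{p\in\mathcal P}\bigl(f_p\circ T_p+N P_p\bigr)\Bigr)\circ\Phi
\end{equation}
for every integer $N\ge2\mu c/\ell^2$, where $c$ is a common Lipschitz
constant of the functions $h_p=f-f_p\circ T_p\circ\Phi$.
\end{theorem}

\begin{proof}
\emph{Injectivity.} Let $\Phi(x)=\Phi(y)$. After translating $x$ by a period,
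we have $x\in C_p$ for some $p$. Then $P_p(\Phi(y))=P_p(\Phi(x))=0$. By
Lemma~\ref{lem:penalty}, we may translate $y$ by a period into $C_p$ as well.
Now $x=T_p(\Phi(x))=T_p(\Phi(y))=y$.

\emph{Unimodularity.} A nonempty open set on which $\Phi$ is affine meets the
interior of a translate of some $C_p$ by a period. There, by
\eqref{eq:chart}, each form $\ip\gamma\cdot$ with $\gamma\in S$ is a
difference of slopes of two coordinates. These forms generate $M$ by
Lemma~\ref{lem:short}.

\emph{The formula.} Each $f_p\circ T_p+NP_p$ is a tropical rational
expression, by Lemma~\ref{lem:chart}. The function $h_p$ is periodic and
piecewise affine, hence Lipschitz, and it vanishes on $C_p+\Lambda$.
Lemma~\ref{lem:penalty} gives
\[
h_p(x)\le c\,\dist(x,C_p+\Lambda)\le NP_p(\Phi(x)).
\]
So every term of the minimum is at least $f(x)$ at $\Phi(x)$. A term with
$x\in C_p+\Lambda$ equals $f(x)$.
\end{proof}

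\begin{corollary}[skeleta]\label{cor:skeleton}
For every ample line bundle $L$ on $A$ and every $d\ge3$, the bundle
$L^{\otimes d}$ tropicalizes $\Sigma$ faithfully. At most $d^n+n$ sections
are needed, whatever the type of $L$.
\end{corollary}

\begin{proof}
Take $Q=Q_L$. The first claim follows from Theorem~\ref{th:three} and
Proposition~\ref{prop:lift}. For the second, keep only the $\theta_a$ with
$a\in\mathcal P$ or $a=e_i/d$. The penalties $P_p$ involve only the first
group of indices. So do the identities \eqref{eq:chart} with $\gamma$ a
relevant vector of $\Lambda$. Since the relevant vectors generate $\Lambda$,
the proof of Theorem~\ref{th:three} shows that the smaller map is injective
and that its slopes generate a group containing $Q(\Lambda,\cdot)$. Modulo
this group, $\theta_{e_i/d}-\theta_0$ has slope $\ip{e_i}\cdot$ on every
piece. Hence the slopes generate $M$.
\end{proof}

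\begin{remark}[the circle]
Let $E=\R$, $\Lambda=\Gamma=\Z$ and $Q(x,y)=xy$. For $d=3$ and
$|x|\le\frac16$, formula \eqref{eq:chart} reads
$\theta_{\pm1/3}(x)-\theta_0(x)=\pm x-\frac16$, and the three cells $C_p$ map
onto the sides of a triangle. For $d=2$ the only nonzero coordinate is
$|x|-\frac14$ on $[-\frac12,\frac12]$. This map is unimodular, but it
identifies $x$ with $-x$.
\end{remark}

\section{Arbitrary sums of polarizations}\label{sec:sums}

We now treat polarizations of the form $Q_1+Q_2$, which include those of
level two. The charts of Lemma~\ref{lem:chart} are no longer available, so we
first record that generation follows from faithfulness alone. The proof
adapts \cite[Theorem~4.1]{Kubo} to the torus. See \cite{AKS} for the relation
between generators of tropical function fields and faithful tropicalization
in general.

\begin{proposition}[generation]\label{prop:generate}
If $\Phi:X\to\R^K$ is faithful, its coordinates generate the semifield.
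\end{proposition}

\begin{proof}
Let $f$ be a tropical rational function on $X$, and let $C$ be a closed
fundamental parallelotope of $\Lambda$. Triangulate $C\times C$ so that
$f(x)-f(y)$ and $\|\Phi(x)-\Phi(y)\|_\infty$ are affine on each simplex. By
injectivity, the first function vanishes wherever the second does. So for a
large integer $N$ the inequality
\begin{equation}\label{eq:lip}
f(x)-f(y)\le N\|\Phi(x)-\Phi(y)\|_\infty
\end{equation}
holds at all vertices, and therefore for all $x,y\in E$.

Cover $C$ by finitely many $n$-dimensional polytopes $B_j$ on which $\Phi$ is
affine. Unimodularity gives affine maps $T_j:\R^K\to E$ such that
$T_j\circ\Phi$ is the identity on $B_j$ and $m\circ T_j$ has integer slopes
for $m\in M$. Choose tropical rational expressions $\tilde f$ and
$\tilde\Phi$ that agree with $f$ and $\Phi$ on a polytope containing all the
compact sets $T_j(\Phi(X))$. Put
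\[
g(w)=\min_j\Bigl(\tilde f(T_jw)+N\|w-\tilde\Phi(T_jw)\|_\infty\Bigr).
\]
At $w=\Phi(x)$ each term is at least $f(x)$ by \eqref{eq:lip}, with equality
when $x\in B_j+\Lambda$. Thus $f=g\circ\Phi$.
\end{proof}

The next two lemmas concern only the Euclidean lattice $(\Lambda,Q)$. Join
two relevant vectors by an edge if they are not orthogonal. The connected
components of this graph generate mutually orthogonal sublattices
$\Lambda_1,\dots,\Lambda_r$, which we call the \emph{blocks}. By
Lemma~\ref{lem:short}, $\Lambda=\Lambda_1\oplus\dots\oplus\Lambda_r$; this
is the construction of Kneser \cite{Kneser}. For two hyperplanes, the
following statement is a theorem of Magazinov \cite{Magazinov} on Voronoi
cells with a ``cross''. We give a direct proof, valid for arbitrary
subgroups.

\begin{lemma}[two subgroups]\label{lem:two}
Let $H_1,H_2$ be subgroups of $\Lambda$ whose union contains every relevant
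vector. Then each block is contained in $H_1$ or in $H_2$.
\end{lemma}

\begin{proof}
The \emph{weight} of a finite list of vectors is the sum of their squared
lengths. A \emph{chain} is a list $\kappa_1,\dots,\kappa_m$ of relevant
vectors with $\kappa_1\notin H_1$, $\kappa_m\notin H_2$ and
$\ip{\kappa_i}{\kappa_{i+1}}\ne0$ for $1\le i<m$. If some block lies in
neither subgroup, a chain exists. Choose one of least weight $W$.

By hypothesis $m\ge2$. Minimality shows that $\kappa_i\perp\kappa_j$ for
$|i-j|\ge2$, that $\kappa_2,\dots,\kappa_m\in H_1$, and that
$\kappa_1,\dots,\kappa_{m-1}\in H_2$. Changing signs, we may assume that all
$\ip{\kappa_i}{\kappa_{i+1}}$ are negative. Then
$\nu=\kappa_1+\dots+\kappa_m$ satisfies
\[
\nu\notin H_1\cup H_2,\qquad|\nu|^2<W.
\]
By Lemma~\ref{lem:short}, $\nu$ is the sum of a list of relevant vectors of
weight less than $W$. Divide this list into \emph{clusters}, its connected
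components under non-orthogonality.

To a cluster $C$ attach a set $J(C)\subseteq\{0,\dots,m+1\}$ as follows. It
contains $i\in\{1,\dots,m\}$ if some member of $C$ is not orthogonal to
$\kappa_i$. It contains $0$ if some member of $C$ lies outside $H_1$, and
$m+1$ if some member lies outside $H_2$. Suppose that $j<l$ belong to $J(C)$.
Then $\kappa_1,\dots,\kappa_j$, followed by a suitable simple path in $C$ and
by $\kappa_l,\dots,\kappa_m$, is a chain; the first part is empty if $j=0$,
and the last if $l=m+1$. By minimality, $C$ has weight at least
$\sum_{j<i<l}|\kappa_i|^2$.

The clusters have total weight less than $W$. Hence some index
$i\in\{1,\dots,m\}$ does not lie strictly between two elements of any one set
$J(C)$. Let $\nu_1$ be the sum of the members of the clusters with
$J(C)\subseteq\{0,\dots,i\}$, and let $\nu_2=\nu-\nu_1$. All remaining
clusters have $J(C)\subseteq\{i,\dots,m+1\}$. Put $s=\sum_{j<i}\kappa_j$ and
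$t=\sum_{j>i}\kappa_j$. By construction,
\[
\nu_1\in H_2,\quad\nu_2\in H_1,\qquad
\nu_1\perp\nu_2,\quad\nu_1\perp t,\quad\nu_2\perp s,\quad s\perp t.
\]
So $\kappa_i=(\nu_1-s)+(\nu_2-t)$ is a sum of two orthogonal lattice vectors.
By \eqref{eq:relevant} one of them is zero, and by symmetry we may assume
that $\nu_1=s$. Since $\nu\notin H_1$ and $\nu_2\in H_1$, we have $s\ne0$,
so $i\ge2$. But then
\[
0=\ip s{\nu_2}=\ip s{\kappa_i+t}=\ip{\kappa_{i-1}}{\kappa_i}\ne0,
\]
a contradiction.
\end{proof}

\begin{lemma}[mixed differences]\label{lem:mixed}
Let $u,v\in V$ satisfy
\begin{equation}\label{eq:mixed}
\rho(x+u+v)+\rho(x)=\rho(x+u)+\rho(x+v)\qquad\text{for all }x\in E.
\end{equation}
Then each block is orthogonal to $u$ or to $v$.
\end{lemma}

\begin{proof}
We first claim that if \eqref{eq:mixed} holds for some $u\in V$ and $v\in E$,
then it holds for $(tu,v)$ for every real $t$. The function
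$D(x)=\rho(x+v)-\rho(x)$ is piecewise affine, and \eqref{eq:mixed} says that
it has period $u$. It suffices to show that the gradient of each of its
pieces is orthogonal to $u$.

Call $x$ \emph{regular} if it is congruent modulo $\Lambda$ to a point
$\pi(x)\in\intr V$, which is then unique. Regular points form a dense open
set, on which $\nabla\rho=2\pi$. The gradient of a piece of $D$ thus has the
form $2b$, where $b=\pi(x+v)-\pi(x)\in v+\Lambda$ for some $x$ with $x$ and
$x+v$ regular. The point $b/2$ is the midpoint of $\pi(x+v)$ and $-\pi(x)$,
so $\pm b/2\in\intr V$. For all small $\varepsilon\in E$ we get
\begin{equation}\label{eq:local}
D(u-b/2+\varepsilon)=D(-b/2+\varepsilon)
=|\varepsilon+b/2|^2-|\varepsilon-b/2|^2=2\ip b\varepsilon .
\end{equation}
Since $u\in V$, we can choose a small $\varepsilon$ such that
$u+\varepsilon\in\intr V$ and both $y=u-b/2+\varepsilon$ and $y+v$ are
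regular. Differentiating \eqref{eq:local} gives $\pi(y+v)=\pi(y)+b$. The
midpoint $\pi(y)+b/2$ of $\pi(y)$ and $\pi(y+v)$ lies in $\intr V$ and is
congruent to $u+\varepsilon$, so it equals $u+\varepsilon$. Therefore
\[
D(y)=|u+\varepsilon+b/2|^2-|u+\varepsilon-b/2|^2=2\ip b{u+\varepsilon}.
\]
Comparison with \eqref{eq:local} yields $\ip bu=0$, which proves the claim.

Apply the claim to $(u,v)$, and then to $(v,tu)$. We find that
\eqref{eq:mixed} holds for $(tu,sv)$ for all real $s,t$. Taking $x=0$ and
$s,t$ small gives $u\perp v$. If $\lambda$ is relevant and $\varepsilon$ is
small, then
\[
\rho(\lambda/2+\varepsilon)
=\tfrac14|\lambda|^2+|\varepsilon|^2-|\ip\lambda\varepsilon|.
\]
Taking $x=\lambda/2$ therefore gives
$|t\ip\lambda u+s\ip\lambda v|=|t\ip\lambda u|+|s\ip\lambda v|$ for all small
$s,t$ of either sign. So $\lambda\perp u$ or $\lambda\perp v$. Now apply
Lemma~\ref{lem:two} to $\Lambda\cap u^\perp$ and $\Lambda\cap v^\perp$.
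\end{proof}

We also need two facts on theta functions. The first is known (see
\cite{Sumi}). The second is the tropical form of the products of translates
in the classical proof of the Lefschetz theorem; compare \cite{BS,KY}.

\begin{lemma}[theta functions]\label{lem:thetas}
\textup{(i)} Every theta function for $Q$ has the form $\max_a(\theta_a+c_a)$
with $c_a\in\R\cup\{-\infty\}$.

\textup{(ii)} Let $Q=Q_1+Q_2$ be a sum of polarizations, with squared distance
functions $\rho_1,\rho_2$. If $z_1,z_2\in E$ satisfy
$Q_1(z_1,\cdot)+Q_2(z_2,\cdot)\in M$, then
\[
\vartheta_{z_1,z_2}(x)=\tfrac12\bigl(Q(x,x)-\rho_1(x-z_1)-\rho_2(x-z_2)\bigr)
\]
is a theta function for $Q$.
\end{lemma}

\begin{proof}
(i) A theta function is convex, so it is the maximum of its affine pieces.
Each piece has the form $\frac12(|x|^2-|x-p|^2)+c$ with $p\in\Gamma$, and $c$
is determined by $p$. By periodicity, replacing $p$ by any point of
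$p+\Lambda$ gives another piece with the same $c$. Group the pieces by the
class of $p$.

(ii) The periodicity is clear. The function is the maximum, over
$p_i\in z_i+\Lambda$, of the affine functions
$\sum_{i=1}^2\bigl(Q_i(p_i,x)-\frac12Q_i(p_i,p_i)\bigr)$. Their slopes lie in
$M$, and only finitely many of them attain the maximum on a bounded set.
\end{proof}

A \emph{principal factor} of $Q$ is a nonzero subspace $E'\subseteq E$ such
that the orthogonal projection $\pr:E\to E'$ maps $\Gamma$ into $\Lambda$.
With $\Lambda'=\Lambda\cap E'$, this means that
\[
\Lambda=\Lambda'\oplus(\Lambda\cap E'^\perp),\qquad
\Gamma=\Lambda'\oplus(\Gamma\cap E'^\perp).
\]
In other words, $(X,Q)$ is a product of polarized tropical abelian varieties
in which the factor $E'/\Lambda'$ is principally polarized. The case $E'=E$
is allowed.

\begin{theorem}[sums of two polarizations]\label{th:sum}
Let $Q_1,Q_2$ be polarizations on $X$, and let $Q=Q_1+Q_2$. Then $\Phi_Q$ is
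unimodular. If $Q_1$ has no principal factor, then $\Phi_Q$ is faithful and
its coordinates generate the semifield.
\end{theorem}

\begin{proof}
We attach the subscript $i$ to objects defined by $Q_i$.

\emph{Unimodularity.} Let $U$ be a nonempty open set on which $\Phi_Q$ is
affine, and let $M_U\subseteq M$ be generated by the slopes of its
coordinates. Shrinking $U$, we may assume that every $\theta_a$ is affine on
$U$. By Lemma~\ref{lem:thetas}(i), any two slopes that a theta function takes
on $U$ differ by an element of $M_U$.

Define $B:E\to E$ by $Q_2(Bz,\cdot)=Q_1(z,\cdot)$. Its eigenvalues are
positive, so $1+B$ is invertible. Let $\lambda$ be relevant for $Q_1$. For
$x\in U$ put $z_1=x-\lambda/2$ and $z_2=-Bz_1$, so that
Lemma~\ref{lem:thetas}(ii) applies. Since $x-z_2=(1+B)x-B\lambda/2$, we can
choose $x\in U$ such that $x-z_2$ has a unique nearest lattice point for
$Q_2$. The point $x-z_1=\lambda/2$ has exactly two nearest lattice points for
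$Q_1$, namely $0$ and $\lambda$. So $\vartheta_{z_1,z_2}$ has two affine
pieces near $x$, and their slopes differ by $Q_1(\lambda,\cdot)$.

By Lemma~\ref{lem:short} it follows that $Q_1(\Lambda,\cdot)\subseteq M_U$.
The same holds for $Q_2$, and hence $Q(\Lambda,\cdot)\subseteq M_U$. Finally,
the slope of $\theta_a-\theta_0$ is congruent to $Q(a,\cdot)$ modulo
$Q(\Lambda,\cdot)$, by \eqref{eq:theta}. Thus $M_U=Q(\Gamma,\cdot)=M$.

\emph{Injectivity.} Let $\Phi_Q(x)=\Phi_Q(y)$. By Lemma~\ref{lem:thetas}(i),
the difference $\vartheta(x)-\vartheta(y)$ is the same for all theta
functions $\vartheta$. For $z\in E$ and $\gamma\in\Gamma_1$, apply this to
$\vartheta_{z,-Bz}$ and $\vartheta_{z+\gamma,-Bz}$. The terms in $Q$ and
$\rho_2$ cancel, leaving
\[
\rho_1(z-x)-\rho_1(z-y)=\rho_1(z+\gamma-x)-\rho_1(z+\gamma-y).
\]
Let $u\in V_1$ represent $x-y$ modulo $\Lambda$. The last identity is
\eqref{eq:mixed} for $\rho_1$, for this $u$ and every $v\in\Gamma_1\cap V_1$.

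Suppose that $u\ne0$. Then some block $\Lambda'$ of $(\Lambda,Q_1)$ is not
orthogonal to $u$. By Lemma~\ref{lem:mixed}, it is orthogonal to all of
$\Gamma_1\cap V_1$. Since $\Gamma_1=\Lambda+(\Gamma_1\cap V_1)$, the
$Q_1$-orthogonal projection onto the span of $\Lambda'$ maps $\Gamma_1$ into
$\Lambda'$. This span is a principal factor of $Q_1$, contrary to hypothesis.
Hence $x=y$ in $X$, and Proposition~\ref{prop:generate} completes the proof.
\end{proof}

\begin{corollary}[level two]\label{cor:two}
For a polarization $Q$, the map $\Phi_{2Q}$ is faithful if and only if $Q$
has no principal factor. If $Q$ has a principal factor, differences of theta
functions of level two do not separate the points of $X$.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{th:sum} with $Q_1=Q_2=Q$. Let $E'$ be a
principal factor, and put $\sigma=1-2\pr$. This isometry preserves $\Lambda$
and acts nontrivially on $X$. For $a\in\frac12\Gamma$ we have
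$\sigma a-a=-\pr(2a)\in\Lambda$, so $\rho(\sigma x-a)=\rho(x-a)$. Every basic
theta function of level two is therefore $\sigma$-invariant. By
Lemma~\ref{lem:thetas}(i), so is every theta function of level two.
\end{proof}

\begin{corollary}[three polarizations]\label{cor:threesum}
If $Q$ is a sum of at least three polarizations, then $\Phi_Q$ is faithful
and its coordinates generate the semifield.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:sum}, it suffices to show that a sum $Q'=Q_1+Q_2$ of two
polarizations has no principal factor. Suppose that $E'$ is one, and let
$\Lambda'=\Lambda\cap E'$. Define $T:E'\to E'$ by $Q'(Tx,y)=Q_1(x,y)$ for
$x,y\in E'$. As $Q_1$ and $Q'-Q_1$ are positive definite, the eigenvalues of
$T$ lie in $(0,1)$. For $\lambda\in\Lambda'$ we have
$Q_1(\lambda,\cdot)\in M$, so $Q_1(\lambda,\cdot)=Q'(\gamma,\cdot)$ for some
$\gamma$ in the lattice $\Gamma$ of $Q'$. Then
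$T\lambda=\pr(\gamma)\in\Lambda'$. So $\det T$ is an integer in $(0,1)$,
which is impossible.
\end{proof}

\begin{corollary}[products of ample line bundles]\label{cor:bundles}
Let $L_1,L_2,L_3$ be ample line bundles on $A$.
\begin{itemize}
\item[\textup{(i)}] $L_1\otimes L_2\otimes L_3$ tropicalizes $\Sigma$
faithfully.
\item[\textup{(ii)}] $L_1\otimes L_2$ does so if $Q_{L_1}$ has no principal
factor.
\item[\textup{(iii)}] $L_1^{\otimes2}$ does so if and only if $Q_{L_1}$ has
no principal factor.
\end{itemize}
\end{corollary}

\begin{proof}
The positive statements follow from Proposition~\ref{prop:lift}, combined
with Corollary~\ref{cor:threesum} and Theorem~\ref{th:sum}. If $Q_{L_1}$ has
a principal factor, Proposition~\ref{prop:lift}(i) and
Corollary~\ref{cor:two} show that the functions $\log|s/s'|$, for nonzero
sections $s,s'$ of $L_1^{\otimes2}$, do not separate the points of $\Sigma$.
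\end{proof}

\begin{remark}[optimality and scope]
A product of $n$ Tate curves, with its product principal polarization $L$,
has a principally polarized skeleton of dimension $n$. By
Corollary~\ref{cor:bundles}(iii), $L^{\otimes2}$ does not tropicalize it
faithfully. So the bound $d\ge3$ in Corollary~\ref{cor:skeleton} cannot be
lowered in any dimension. Our results do not address polarizations that are
not sums of two polarizations.
\end{remark}

\end{document}
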